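\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainA}{Theorem~\ref{thm:all}}
\newtheorem*{MainB}{Theorem~\ref{thm:most}}
\newtheorem*{MainC}{Theorem~\ref{thm:square}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pperm}{\mathrm{PPerm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Positive Ehrhart Coefficients of Partial Permutation and Birkhoff Polytopes}
\author{Claude}
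\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\pperm(m,n)$ be the convex hull of the $m\times n$ partial permutation matrices. Heuer and Striker found by computer that its Ehrhart coefficients are positive for $m,n\le5$, and Stanley conjectured the same for every Birkhoff polytope. We prove that $\pperm(m,n)$ is Ehrhart positive for every $m$ and all sufficiently large $n$, and that for all $m\le n$ its coefficients of degree at least $Cm^2\log n$ are positive. For $\pperm(n,n)$ and the Birkhoff polytope, we prove that a fixed positive proportion of the coefficients are positive and estimate their size. The proofs use contour integrals which represent the Ehrhart polynomial at complex arguments. We also obtain the asymptotic volume of $\pperm(n,n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A lattice polytope is \emph{Ehrhart positive} if every coefficient of its Ehrhart polynomial is positive; see \cite{Liu} for a survey. Recent examples include lattice path matroid polytopes \cite{FMP} and polypositroids \cite{LiShao}. A well-known open case is the Birkhoff polytope $B_n$ of doubly stochastic matrices. Its Ehrhart polynomial counts $n\times n$ magic squares, and Stanley conjectured that its coefficients are positive \cite{StanleyMO,Liu}. The polynomial has been computed for small $n$ \cite{BeckPixton,JXZZ}, and Canfield and McKay found its asymptotic values at large integers and its leading coefficient \cite{CM1,CM2}. Liu and Tang \cite{LiuTang} recently proved another conjecture of Stanley, on the asymptotics of any fixed number of leading coefficients.

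Heuer and Striker \cite{HS} studied the \emph{partial permutation polytope} $\pperm(m,n)$, which consists of the nonnegative $m\times n$ matrices with all row and column sums at most $1$. Their paper contains its Ehrhart polynomial for $m=2$ and the observation that the coefficients are positive for $m,n\le5$. They made similar observations for partial alternating sign matrix polytopes and for partial permutohedra; see \cite{LiuZhang} for progress on the latter. Like $B_n$, the polytope $\pperm(m,n)$ is a transportation polytope. Transportation polytopes with two rows are Ehrhart positive by a theorem of Ferroni and McGinnis \cite{FM}, but $\pperm(m,n)$ has $m+1$ rows in this description.

Our first two results concern rectangular matrices. One gives Ehrhart positivity for any number of rows.

\begin{MainA}
For every $m$ there is $n_0(m)$ such that $\pperm(m,n)$ is Ehrhart positive for all $n\ge n_0(m)$.
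\end{MainA}

The other is uniform in both parameters. Since $\pperm(m,n)$ has dimension $mn$, it covers all but a vanishing proportion of the coefficients as soon as $n/(m\log m)\to\infty$.

\begin{MainB}
There is an absolute constant $C$ such that, for $2\le m\le n$ and $Cm^2\log n\le j\le mn$, the coefficient of $t^j$ in the Ehrhart polynomial of $\pperm(m,n)$ is positive.
\end{MainB}

Our third result concerns square matrices. It passes from a bounded number of coefficients of the Birkhoff polytope to a positive proportion of them.

\begin{MainC}
There is an absolute constant $c>0$ with the following property. Let $\sum_{j=0}^d e_jt^j$ be the Ehrhart polynomial of $B_n$ or of $\pperm(n,n)$, and let $\kappa=n$ or $\kappa=n+1$, respectively. Then $e_{d-j}>0$ for all $0\le j\le cn^2$. Uniformly in this range, as $n\to\infty$,
\[
\frac{e_{d-j}}{e_d}=\frac{(d\kappa/2)^j}{j!}\exp\bigl(O(j^2/n^2)+o(1)\bigr).
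\]
\end{MainC}

These results do not settle Stanley's positivity conjecture, or the positivity of $\pperm(m,n)$ for every pair $(m,n)$. For square matrices the coefficients of degree below $d-cn^2$ remain open. We do not treat alternating sign matrix polytopes.

Asymptotic enumeration describes an Ehrhart polynomial at integers, while a coefficient is an average over a circle in the complex plane. The usual integral over a torus is of no direct use there, because its integrand is not periodic when $t\notin\Z$. We replace the torus by cycles on which the integral equals the polynomial for complex $t$ and can still be estimated. Residue formulas for such polynomials are well established \cite{BeckPixton,SV}; what we add is a choice of cycles that is uniform in the dimension. The Gaussian calculation in Lemma~\ref{lem:centre} is a complex version of that in \cite{CM2}, and the extraction of coefficients follows Hayman \cite{Hayman}.

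In Section~\ref{sec:rect} we treat rectangular matrices, and in Section~\ref{sec:square} we treat square ones. The two sections are independent. The letters $c,C$ denote positive constants which may change from line to line, and $\ii=\sqrt{-1}$.

\section{Rectangular partial permutation polytopes}\label{sec:rect}
In this section we assume $2\le m\le n$ and write $L(t)$ for the Ehrhart polynomial of $\pperm(m,n)$. (For $m=1$ the polytope is a standard simplex, which is Ehrhart positive.) We compare $L$ with
\[
S(t)=\binom{n+t}{n}^m=\prod_{i=1}^n\Bigl(1+\frac ti\Bigr)^m .
\]

\subsection{A residue formula}
Let $N_k(t)$ count the nonnegative integer $m\times n$ matrices in which every row sum is at most $t$ and each of the first $k$ column sums exceeds $t$. Then $N_0=S$, and $N_k=0$ for $k\ge m$. By inclusion--exclusion,
\begin{equation}\label{eq:ie}
L(t)=S(t)+\sum_{k=1}^{m-1}(-1)^k\binom nk N_k(t).
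\end{equation}
For $m=2$ this is the decomposition used in \cite{HS}. The generating function of a column with sum greater than $t$ is
\[
\sum_{s>t}h_s(X_1,\dots,X_m)=\sum_{i=1}^m\frac{X_i^{t+m}}{(1-X_i)\prod_{l\ne i}(X_i-X_l)},
\]
where $h_s$ is the complete homogeneous symmetric polynomial. For $\bk=(k_1,\dots,k_m)\in\Z_{\ge0}^m$ with sum $k$, put
\[
\Omega_\bk=\prod_{i=1}^m\frac{X_i^{-t(1-k_i)}}{(1-X_i)^{n-k+1}}
\left(\frac{X_i^m}{(1-X_i)\prod_{l\ne i}(X_i-X_l)}\right)^{k_i}\frac{dX_i}{2\pi\ii X_i}.
\]
For integers $t\ge0$ we therefore have $N_k(t)=\sum_\bk\binom{k}{k_1,\dots,k_m}\int\Omega_\bk$, where the integral is over small circles $|X_1|<\dots<|X_m|$. We will move these circles from $0$ to $1$. The following definition records the residues that we meet.

\begin{definition}
Fix a small $\delta>0$. A \emph{cluster} on $T\subseteq\{1,\dots,m\}$ is a torus of relative positions of the points $X_i$, $i\in T$, with one point marked, built as follows. A single point is a cluster. Given clusters on disjoint sets $T,T'$ with $|T|\ge|T'|$, we \emph{merge} them by letting the difference of their marked points run over the circle of radius $(|T|^2+|T'|^2+1)\delta$. We keep the mark of $T$.
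\end{definition}

By induction, the points of a cluster on $T$ are at least $\delta$ apart and lie within $|T|^2\delta$ of the marked point. Integration over a cluster is an iterated residue, so the result does not depend on $\delta$. Write $a(T)=\sum_{i\in T}(1-k_i)$.

\begin{lemma}\label{lem:res}
For integers $t\ge0$, the integral $\int\Omega_\bk$ is a signed sum of integrals over at most $m!$ tori which do not depend on $t$. In each torus, $\{1,\dots,m\}$ is partitioned into clusters $T_1,\dots,T_p$ with $a(T_q)\ge1$, whose marked points run over nested loops around $1$ in $\C\setminus(-\infty,0]$.
\end{lemma}

\begin{proof}
Start with $m$ one-point clusters on the given circles around $0$, and call them active. Take the innermost active cluster $T$ and integrate over its relative positions. What remains is a rational function of its marked point $X$, multiplied by $dX/X$. Rescaling all points of $T$ together shows that this function has order at least
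\[
-t\,a(T)+(m-|T|+1)\sum_{i\in T}k_i
\]
at $X=0$. If $a(T)\le0$, this number is positive. There is then no pole inside the circle, and the term vanishes.

If $a(T)\ge1$, the same rescaling shows that the function vanishes at infinity. So we may replace the circle by loops around the outer poles. A loop around another active cluster merges $T$ with that cluster. The one remaining loop encloses $1$ and all clusters previously placed near $1$; in that term we declare $T$ inactive. When there are $s$ active clusters, this step produces at most $s$ terms, each with $s-1$ active clusters. Repeating it proves the lemma.
\end{proof}

With principal branches of the powers, each integral in Lemma~\ref{lem:res} is an iterated residue at $(1,\dots,1)$, and hence a polynomial in $t$. Thus $N_k$ is a polynomial, $N_k(0)=0$ for $k\ge1$, and the lemma computes $N_k(t)$ for every $t\in\C$.

\subsection{Coefficients}
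In this subsection we bound the correction terms in \eqref{eq:ie} on circles. For $1\le j<mn$, define $\rho_j>0$ by $j=m\sum_{i=1}^n\rho_j/(\rho_j+i)$. Comparing the sum with integrals gives
\begin{equation}\label{eq:rho}
m\rho_j\log\Bigl(1+\frac n{\rho_j+1}\Bigr)\le j\le m\rho_j\log\Bigl(1+\frac n{\rho_j}\Bigr).
\end{equation}

\begin{lemma}\label{lem:compare}
There is an absolute constant $c_0>0$ such that, if $|L(t)-S(t)|\le c_0j^{-1/2}S(\rho_j)$ on the circle $|t|=\rho_j$, then $[t^j]L>0$.
\end{lemma}

\begin{proof}
The polynomial $S(\rho_jz)/S(\rho_j)$ is the generating function of a sum of independent Bernoulli variables with mean $j$ and variance at most $j$. For such a sum, an integer mean is a mode \cite{Darroch}. By Chebyshev's inequality, $[t^j]S\ge cj^{-1/2}S(\rho_j)\rho_j^{-j}$. Now apply Cauchy's estimate to $L-S$.
\end{proof}

\begin{theorem}\label{thm:most}
There is an absolute constant $C$ such that, for $2\le m\le n$ and $Cm^2\log n\le j\le mn$, the coefficient of $t^j$ in the Ehrhart polynomial of $\pperm(m,n)$ is positive.
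\end{theorem}

\begin{proof}
The leading coefficient is a volume, so assume $j<mn$. By \eqref{eq:rho}, $\rho=\rho_j\ge1$. Let $|t|=\rho$, and put
\[
r=\frac n{n+\rho},\qquad \delta=\frac r{16m^4n}.
\]
In Lemma~\ref{lem:res}, let the marked point of $T_q$ run over the circle $|1-X|=r+3qm^2\delta$. Then all points are at least $\delta$ apart. All points of a cluster are within $\Delta=r/(4mn)\le(1-r)/2$ of one point $X'$ with $|1-X'|=r$. We bound the factors of $\Omega_\bk$ for $k\ge1$.

First, $|\log X'|\le-\log(1-r)$. The numbers $a(T_q)$ are positive with sum $m-k$, and $\sum_i|1-k_i|\le2m$. Since $m\rho\Delta/(1-r)=1/4$, we get
\[
\Bigl|\prod_iX_i^{-t(1-k_i)}\Bigr|\le C(1-r)^{-\rho(m-k)}.
\]
Second, $mn\Delta/r=1/4$, so the powers of the $1-X_i$ contribute at most $Cr^{-(n-k+1)m-k}$. The factors $X_i^m/\prod_{l\ne i}(X_i-X_l)$ contribute at most $(3^m\delta^{1-m})^k$. Finally, $\prod_i|dX_i/X_i|$ has total mass at most $(Cr/(1-r))^m$.

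Both $r/\delta$ and $1/(1-r)$ are at most $n^C$, and there are at most $m^km!$ terms, counted with multiplicity. Hence
\[
\binom nk|N_k(t)|\le n^{Ckm}\,r^{-nm}(1-r)^{-\rho(m-k)}.
\]
Stirling's formula gives $r^{-n}(1-r)^{-\rho}\le Cn\binom{n+\rho}n$, and \eqref{eq:rho} gives $(1-r)^\rho\le e^{-j/m}$. Therefore
\[
|L(t)-S(t)|\le S(\rho)\sum_{k\ge1}\bigl(n^{C'm}e^{-j/m}\bigr)^k
\]
with an absolute constant $C'$. If $j\ge Cm^2\log n$ with $C$ large, then Lemma~\ref{lem:compare} applies.
\end{proof}

For the remaining coefficients the radius $\rho_j$ is bounded, and we cannot afford to lose powers of $n$. We therefore use loops of Hankel type.

\begin{theorem}\label{thm:all}
For every $m$ there is $n_0(m)$ such that $\pperm(m,n)$ is Ehrhart positive for all $n\ge n_0(m)$.
\end{theorem}

\begin{proof}
Constants in this proof may depend on $m$. The constant term of $L$ is $1$. By Theorem~\ref{thm:most} and \eqref{eq:rho}, it is enough to treat those $j\ge1$ with $\rho_j\le\rho_*$, where $\rho_*\ge1$ depends only on $m$.

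Choose an increasing sequence $\theta_q\in(2\pi/3,5\pi/6)$, an increasing sequence $R_q\in(3,4)$ and a decreasing sequence $b_q\in(1,2)$, for $1\le q\le m$. In Lemma~\ref{lem:res}, let the marked point $X$ of $T_q$ run over the boundary of
\[
\{X:\ |\arg(X-b_q/n)|<\theta_q,\ |X|<R_q\}.
\]
These loops are nested and avoid the negative axis. Each point $X$ of one loop is at distance at least $c|X|$ from the others. In each cluster take $\delta=\varepsilon|X|$, with $\varepsilon$ small and fixed.

Substitute $X_i=x_i/n$. On the resulting cycle,
\[
|x_i|\ge c,\qquad |x_i-x_l|\ge c\ \ (i\ne l),\qquad |1-X_i|\ge c,\qquad |1-X_i|^{-(n-k+1)}\le Ce^{-c|x_i|}.
\]
The substitution takes the factor $n^{(m-k)t-k}$ out of $\Omega_\bk$. For $|t|\le\rho_*$, the rest is bounded by $C\prod_i(1+|x_i|)^Ce^{-c|x_i|}|dx_i|$, which has bounded integral. So the entire function
\[
n^{-(m-k)t}\binom nkN_k(t)
\]
is bounded on $|t|\le\rho_*$, uniformly in $n$. For $k\ge1$ it vanishes at $0$, so it is $O(|t|)$ by the Schwarz lemma.

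Let $\rho=\rho_j$. Since $S(\rho)\ge cn^{m\rho}$, we obtain $|L(t)-S(t)|\le C\rho n^{-\rho}S(\rho)$ on $|t|=\rho$. Also $j\le C\rho\log n$, so
\[
j^{1/2}\rho n^{-\rho}\le C\,\frac{(\rho\log n)^{3/2}e^{-\rho\log n}}{\log n}\le\frac C{\log n}.
\]
Lemma~\ref{lem:compare} now applies to all these $j$ once $n$ is large.
\end{proof}

\section{Square partial permutation polytopes and Birkhoff polytopes}\label{sec:square}
In this section we treat $B_n$ and $\pperm(n,n)$ together, as flow polytopes. We construct a contour in Subsection~\ref{sub:contour}, estimate the integral in Subsection~\ref{sub:asym}, and extract coefficients in Subsection~\ref{sub:coef}. We end with the volume.

\subsection{A contour for the Ehrhart polynomial}\label{sub:contour}
For $B_n$, take the directed graph with row vertices $1,\dots,n$, column vertices $1',\dots,n'$, and all edges $i\to j'$. For $\pperm(n,n)$, add a vertex $o$ with edges $i\to o$ and $o\to j'$, which carry the slack in the row and column sums. Let $N$ be the number of vertices. Let $a$ be the vector equal to $1$ on rows, $-1$ on columns, and $0$ at $o$. In both cases the Ehrhart polynomial $L(t)$ counts nonnegative integer flows with net flow $ta$. Its degree is $d=(n-1)^2$ or $d=n^2$.

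The flow equal to $1$ on every edge has net flow $\kappa a$, where $\kappa=n$ or $\kappa=n+1$. Put
\[
\tau=t+\kappa/2 .
\]
By Ehrhart reciprocity, $L$ is an even or odd function of $\tau$.

Vectors indexed by the vertices are always taken modulo constant vectors, and we integrate by setting one coordinate equal to $0$. For an edge $e=(v\to v')$ write $w_e=w_v-w_{v'}$. Let $p=a/2$, so that $p_e\in\{1,\frac12\}$. Define
\[
F(w)=\frac{e^{t\langle a,w\rangle}}{\prod_e(1-e^{-w_e})}=\frac{e^{\tau\langle a,w\rangle}}{\prod_e2\sinh(w_e/2)} .
\]
For integers $t\ge0$ and any $\xi_0>0$, the value $L(t)$ is the mean of $F(\xi_0p+\ii\theta)$ over the torus $\theta\bmod2\pi\Z^N$.

For $0<R\le2\pi$, let $D_R$ be the permutohedron whose vertices are the permutations of $\frac RN(1,2,\dots,N)$. Its faces correspond to ordered partitions $(A_1,\dots,A_l)$ of the vertex set into blocks, where $A_1$ has the smallest coordinates. The normal cone of such a face is generated by the vectors $-\one_U$, where $U=A_1\cup\dots\cup A_q$ and $q<l$. Call an edge \emph{crossing} for the face if its ends lie in different blocks.

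Let $\theta$ lie in this face, and rank the vertices by the size of their coordinates. The $i$th largest coordinate in a block is at most the average of the $i$ largest values allotted to that block, and similarly at the lower end. So a crossing edge $e$ whose ends differ in rank by $\Delta_e$ satisfies
\begin{equation}\label{eq:gap}
\frac{R\Delta_e}{2N}\le|\theta_e|<R .
\end{equation}

Choose $a'$ very close to $a$, with coordinate sum $0$ and with $\langle a',\one_U\rangle\ne0$ for every proper nonempty $U$. Let $x_U=\pm\one_U$, with the sign chosen so that $\langle a',x_U\rangle<0$. Then $\langle a,x_U\rangle\le0$.

\begin{definition}
Let $\xi_0>0$, $s\in\R$ and $0<R\le2\pi$. Every real vector is uniquely of the form $\theta-\sum_U\lambda_U\one_U$, with $\theta\in D_R$ and the second term in the normal cone at $\theta$. The cycle $\Gamma$ is the image of $\R^N/\R\one$ under the piecewise linear map
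\[
\theta-\sum_U\lambda_U\one_U\longmapsto\xi_0p+(\ii+s)\theta+\sum_U\lambda_Ux_U .
\]
The image of $D_R$ is the \emph{center} of $\Gamma$. The piece attached to a proper face is the \emph{tail} of that face.
\end{definition}

\begin{proposition}\label{prop:contour}
For every complex $t$ with $\re\tau\ge0$, we have $L(t)=(2\pi\ii)^{1-N}\int_\Gamma F(w)\,dw$.
\end{proposition}

\begin{proof}
The cycle avoids the poles of $F$. Indeed, $|\im w_e|<2\pi$ for every edge. If $\im w_e=0$, then $e$ is not crossing by \eqref{eq:gap}, and so $w_e=\xi_0p_e>0$. Along the tails the numerator $e^{\tau\langle a,w\rangle}$ is bounded. The denominator grows exponentially, since the graph is connected. Thus the integral converges, and by Stokes' theorem it does not depend on $\xi_0$, $s$ or $R$.

Suppose first that $t$ is a nonnegative integer, and take $R=2\pi$ and $s=0$. Then $F$ is periodic under $2\pi\ii\Z^N$. The permutohedron $D_{2\pi}$ is a fundamental domain for $2\pi\Z^N$, being the Voronoi cell of this copy of the lattice $A_{N-1}^*$. Hence the center contributes exactly $L(t)$.

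We claim that the tails cancel. Modulo periods, two faces are identified when their partitions differ by a cyclic rotation. The tails over one class of faces with $l$ blocks add up to the product of the face with a signed sum $\Sigma$ of cones. These cones are full-dimensional in the $(l-1)$-dimensional space of real vectors that are constant on blocks. Modulo periods, neither $\Gamma$ nor its center has a boundary, so the sum of all tails has none. Assume inductively that $\Sigma=0$ for all classes with fewer than $l$ blocks. Then each $\Sigma$ with $l$ blocks has no boundary, so it is an integer multiple of the whole space. All its cones lie in the half-space $\langle a',x\rangle\le0$, so the multiple is zero. This proves the claim.

Finally, take $s=0$ and $\xi_0=R$ small. The integral is then $O(e^{CNR|\tau|})$ in $\re\tau\ge0$, so it has exponential type less than $\pi$. By Carlson's theorem \cite{Boas}, a holomorphic function of this growth in a half-plane that vanishes at the integers there is zero. Apply this to the difference of the two sides.
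\end{proof}

\subsection{Asymptotics at complex arguments}\label{sub:asym}
Let $|\tau|\ge C_0n$, where $C_0$ is a large constant. Let $\xi$ be the small solution of
\[
\tau=\tfrac n2\coth\tfrac\xi2\quad\text{for }B_n,\qquad\qquad
\tau=\tfrac n2\coth\tfrac\xi2+\tfrac12\coth\tfrac\xi4\quad\text{for }\pperm(n,n).
\]
Then $\xi$ is an odd analytic function of $1/\tau$. We have $\xi=(\nu/\tau)(1+O(n^2/|\tau|^2))$, with $\nu=n$ or $\nu=n+2$. The equation for $\xi$ says that $\xi p$ is a critical point of $F$:
\begin{equation}\label{eq:crit}
\tau\langle a,w\rangle=\sum_e\tfrac12\coth(\xi p_e/2)\,w_e\qquad\text{for all }w.
\end{equation}
Put $\zeta=2\sinh(\xi/2)$ and $q=4\cosh^2(\xi/4)$.

\begin{theorem}\label{thm:asym}
For a suitable $C_0$, uniformly for $|\tau|\ge C_0n$ and $|\arg\tau|\le\pi/4$, as $n\to\infty$,
\[
L(t)=(1+o(1))\,n^{1-n}(2\pi)^{\frac12-n}\,e^{n\tau\xi}\,\zeta^{-(n-1)^2}\exp\Bigl(1-\tfrac23\cosh^2\tfrac\xi2\Bigr)\,E ,
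\]
where $E=1$ for $B_n$, and $E=\bigl(2\sinh\frac\xi4\bigr)^{1-2n}e^{-q}/(2\sqrt{\pi n})$ for $\pperm(n,n)$.
\end{theorem}

For $B_n$ and integer $t$, this is a case of the formula of Canfield and McKay \cite{CM1}. To prove it for complex $t$, we place the center of $\Gamma$ through the critical point. Fix a large absolute constant $K$, and afterwards take $C_0$ large in terms of $K$. Put
\[
R=K|\xi|,\qquad s=-\im\zeta/\re\zeta,\qquad \xi_0=\re\xi-s\im\xi>0 .
\]
Note that $|s|\le2$ and $\re\zeta\ge|\xi|/3$. With $y=(\theta-(\im\xi)p)/\re\zeta$, the points of $\Gamma$ are
\[
w=\xi p+\ii\zeta y+x,\qquad x=\sum_U\lambda_Ux_U .
\]
The range $D'$ of $y$ contains every vector with all $|y_v|\le1$, and $|y_e|\le4K$ on $D'$. Define
\[
\psi_e(y)=\frac{\ii\zeta y}2\coth\frac{\xi p_e}2-\log\frac{\sinh((\xi p_e+\ii\zeta y)/2)}{\sinh(\xi p_e/2)} .
\]
By \eqref{eq:crit}, on the center we have $F(w)=F(\xi p)\exp\sum_e\psi_e(y_e)$. The function $\psi_e(y)/y^2$ is jointly analytic in $\xi$ and $y$, and at $\xi=0$ we have $\psi_e=\ii y/p_e-\log(1+\ii y/p_e)$. So for $C_0$ large,
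\begin{equation}\label{eq:psi}
\re\psi_e(y)\le-\tfrac14\log(1+y^2)\qquad(-20K\le y\le20K).
\end{equation}

\begin{lemma}\label{lem:tails}
Let $A>0$. If $K$ is large enough, then for all large $n$ the tails contribute at most $e^{-An}|F(\xi p)|\,(|\xi|/\sqrt n)^{N-1}$ to $\int_\Gamma F\,dw$ in absolute value.
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $K$. Consider the tail of one face, and use $Y=y+x/|\xi|$ as its coordinate. This map is injective, because the directions of the face and the vectors constant on blocks span complementary subspaces. Also $|dw|\le(C|\xi|)^{N-1}dY$.

We have $|e^{\tau\langle a,x\rangle}|\le1$. Distribute the remaining linear term in $F(w)/F(\xi p)$ over the edges by \eqref{eq:crit}. An edge that is not crossing has $Y_e=y_e$, and contributes at most $(1+Y_e^2)^{-1/4}$ by \eqref{eq:psi}.

For a crossing edge, the linear term has real part $O(K|\xi|^2)=O(1)$. Since $|\im w_e|\le1$, the edge contributes at most $C/W$, where $W=|w_e/\xi|$. We have $1+|Y_e|\le C(1+W)$, and $W\ge K\Delta_e/(2N)$ by \eqref{eq:gap}. Its contribution is therefore at most
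\[
C\bigl(W^{-1}+W^{-1/2}\bigr)(1+Y_e^2)^{-1/4}\le CK^{-1/2}\,\frac N{\Delta_e}\,(1+Y_e^2)^{-1/4}.
\]

Let $h\ge1$ be the number of vertices outside a largest block. Every crossing edge meets one of these vertices. Hence the product of the factors $N/\Delta_e$ is at most $(N^N/N!)^{2h}\le e^{2hN}$. In our graphs, a set of $b\le N/2$ vertices has at least $bn/2$ boundary edges. Thus there are at least $hn/4$ crossing edges, and
\[
|F(w)/F(\xi p)|\le(CK^{-1/2})^{hn/4}e^{2hN}\prod_e(1+Y_e^2)^{-1/4}.
\]

Take a uniform spanning tree of $K_{n,n}$, and attach $o$, if present, by a uniformly chosen edge. Each edge is then used with probability at most $2/n$. H\"older's inequality over these trees gives
\[
\int\prod_e(1+Y_e^2)^{-1/4}\,dY\le\Bigl(\int_\R(1+u^2)^{-n/8}\,du\Bigr)^{N-1}\le(C/\sqrt n)^{N-1}.
\]
There are at most $N^{3h}$ faces with a given $h$. Summing over $h$ proves the lemma.
\end{proof}

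We now fix $K$ and evaluate the center. Let $Z=(2\pi)^{n-1/2}n^{1-n}$.

\begin{lemma}\label{lem:centre}
Uniformly in $\tau$, the integral $\int_{D'}\exp\bigl(\sum_e\psi_e(y_e)\bigr)dy$ equals
\[
(1+o(1))\,Z\exp\Bigl(1-\tfrac23\cosh^2\tfrac\xi2\Bigr)
\]
for $B_n$. For $\pperm(n,n)$ it has the additional factor $\sqrt{\pi/(qn)}\,e^{-q}$.
\end{lemma}

\begin{proof}
Consider $B_n$ first. All edges have the same function
\[
\psi(y)=-\frac{y^2}2+c_3y^3+c_4y^4+O(|y|^5),\qquad c_3=\frac\ii3\cosh\frac\xi2,\qquad c_4=\frac{1+2\cosh^2(\xi/2)}{12}.
\]
By \eqref{eq:psi}, $\re\psi(y)\le-cy^2$ in the range used below. Write $y_{ij}=\mu+u_i-v_j$ for the value on the edge $i\to j'$, where $\sum u_i=\sum v_j=0$. Put $Q=\sum u_i^2+\sum v_j^2$, so that $\sum y_{ij}^2=n^2\mu^2+nQ$. The graph $K_{n,n}$ has $n^{2n-2}$ spanning trees, so $\int\exp(-\frac12\sum y_{ij}^2)\,dy=Z$. Let $\gamma$ be the corresponding Gaussian probability measure.

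The integrand is at most $\exp(-c(n^2\mu^2+nQ))$ in modulus. So the region $Q>C_1$ contributes $o(Z)$, for a large constant $C_1>2$. On the region $Q\le C_1$, we claim that
\begin{equation}\label{eq:split}
\sum_{i,j}\psi(y_{ij})=n^2\psi(\mu)+n\sum_i\psi(u_i)+n\sum_j\psi(-v_j)+O(1+n|\mu|).
\end{equation}
Indeed, the mixed difference $\psi(\mu+u-v)-\psi(\mu+u)-\psi(\mu-v)+\psi(\mu)$ is the sum of a function linear in $u$, a function linear in $v$, and a term $O(u^2v^2)$. The linear functions vanish on summing over $i$ and $j$, and the last terms add up to $O(Q^2)$. Also $\psi(\mu+u)-\psi(\mu)-u\psi'(\mu)=\psi(u)+O(|\mu|u^2)$. This proves \eqref{eq:split}.

Laplace's method gives $\int_{|u|\le8K}e^{n\re\psi(u)}du=\sqrt{2\pi/n}\,(1+O(1/n))$. The range $|u|>n^{-0.45}$ carries a fraction $O(\exp(-cn^{0.1}))$ of this integral. The constraints $\sum u_i=\sum v_j=0$ cost only a constant factor relative to the Gaussian case. This is because a sum of $n$ or $n-1$ independent variables with densities at most $C\sqrt n$ has bounded density \cite{Rogozin}. It follows from \eqref{eq:split} that the integral of the modulus of the integrand is $O(Z)$. It also follows that this integral is $o(Z)$ outside the set
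\[
\mathcal U=\{Q\le C_1,\ \ |\mu|\le n^{-0.9},\ \ |u_i|,|v_j|\le n^{-0.45}\text{ for all }i,j\}.
\]

Let $\Xi=\sum_{i,j}\bigl(\psi(y_{ij})+\frac12y_{ij}^2\bigr)$. The same argument on $\mathcal U$, with $2\psi(y)+y^2/2$ in place of $\psi(y)$, shows that $e^\Xi\one_{\mathcal U}$ is bounded in $L^2(\gamma)$. We may therefore compute its mean from its limit in distribution.

Under $\gamma$, the variable $n\mu$ is standard normal. The vectors $\sqrt n\,u$ and $\sqrt n\,v$ are independent standard normal vectors with their means subtracted. Thus $\gamma(\mathcal U)\to1$, and in probability $Q\to2$, $\sum y_{ij}^4\to12$ and $\sum|y_{ij}|^5\to0$. Moreover
\[
\sum_{i,j}y_{ij}^3=n\sum_iu_i^3-n\sum_jv_j^3+3n\mu Q+n^2\mu^3
\]
is asymptotically centered normal, with variance $6+6+36=48$. So the mean of $e^\Xi\one_{\mathcal U}$ is $\exp(24c_3^2+12c_4)+o(1)$, as asserted.

For $\pperm(n,n)$, integrate over $y_o$ first. The $2n$ edges at $o$ have $\psi_e(y)=-qy^2/2+O(|y|^3)$. By \eqref{eq:psi}, the result is always $O(n^{-1/2})$. On $\mathcal U$, Laplace's method shows that it equals $(1+o(1))\sqrt{\pi/(qn)}\,e^{-qQ/2}$. Since $Q\to2$, the argument above gives the stated factor.
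\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
By Proposition~\ref{prop:contour}, the center contributes to $L(t)$ the integral of Lemma~\ref{lem:centre} multiplied by $(\zeta/2\pi)^{N-1}F(\xi p)$. This is the stated expression. Its modulus is at least $e^{-Cn}|F(\xi p)|(|\xi|/\sqrt n)^{N-1}$, with $C$ independent of $K$. So the tails are negligible by Lemma~\ref{lem:tails}.
\end{proof}

\subsection{Coefficients}\label{sub:coef}
Theorem~\ref{thm:asym} controls $L$ only in a sector. In this subsection we use the parity of $L$ to bound it in all directions, and then read off its coefficients.

\begin{theorem}\label{thm:square}
There is an absolute constant $c>0$ with the following property. Let $\sum_{j=0}^d e_jt^j$ be the Ehrhart polynomial of $B_n$ or of $\pperm(n,n)$, and let $\kappa=n$ or $\kappa=n+1$, respectively. Then $e_{d-j}>0$ for all $0\le j\le cn^2$. Uniformly in this range, as $n\to\infty$,
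\[
\frac{e_{d-j}}{e_d}=\frac{(d\kappa/2)^j}{j!}\exp\bigl(O(j^2/n^2)+o(1)\bigr).
\]
\end{theorem}

\begin{proof}
Since $e_d>0$ and we may decrease $c$, we can assume that $n$ is large. By parity, $f=L(t)/(e_d\tau^d)$ is a polynomial in $\omega=(C_0n/\tau)^2$, of degree at most $d/2$, with $f(0)=1$. Divide the formula of Theorem~\ref{thm:asym} by $\tau^d$ and by its limit as $\tau\to\infty$. This gives
\begin{equation}\label{eq:half}
f(\omega)=(1+o(1))\,e^{n^2g(\omega)}\qquad(|\omega|\le1,\ \re\omega\ge0).
\end{equation}
Here $g=g_n$ is analytic on the closed unit disk and real on the real axis, and $|g(\omega)|\le C|\omega|$ uniformly in $n$.

In particular, $|f|\le e^{Cn^2}$ on $[0,1]$. By Bernstein's lemma on the growth of polynomials \cite{Ransford}, a bound of the same form holds on the unit disk. On the left half-disk, $fe^{-n^2g}$ is thus bounded by $2$ on the diameter and by $e^{Cn^2}$ on the arc. The harmonic measure of the arc seen from $\omega$ is $O(|\omega|)$. The two-constant theorem \cite{Ransford} now gives
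\begin{equation}\label{eq:full}
|f(\omega)|\le2e^{Cn^2|\omega|}\qquad(|\omega|\le1).
\end{equation}

Put $z=1/t$ and $A=d\kappa/2$, so that $A$ has order $n^3$. Then
\[
P(z):=\sum_j\frac{e_{d-j}}{e_d}z^j=(1+\kappa z/2)^df(\omega).
\]
The function $\Phi(z)=d\log(1+\kappa z/2)+n^2g(\omega)$ is analytic on a disk $|z|\le c'/n$ and has real coefficients. On this disk, $\Phi(z)=Az+O(n^4|z|^2)$.

Suppose first that $j$ stays bounded. By \eqref{eq:full}, $f$ is bounded for $|z|\le n^{-2}$. So $f=1+o(1)$ for $z=O(1/A)$, and $P(z/A)\to e^z$ locally uniformly. This proves the formula for bounded $j$.

Now let $j\to\infty$ with $j\le cn^2$, where $c$ is small. Choose $r>0$ with $r\Phi'(r)=j$. Then $Ar=j(1+O(j/n^2))$, and $\sigma^2:=r\Phi'(r)+r^2\Phi''(r)=j(1+O(j/n^2))$. Let $z=re^{\ii\alpha}$. For $|\alpha|\le\pi/5$, equation \eqref{eq:half} gives $P(z)=(1+o(1))e^{\Phi(z)}$. In this range, Cauchy's estimates for $\Phi(z)-Az$ give
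\[
\Phi(z)=\Phi(r)+\ii j\alpha-\tfrac12\sigma^2\alpha^2+O(j|\alpha|^3),\qquad \re\Phi(z)\le\Phi(r)-j\alpha^2/4 .
\]
For $\pi/5\le|\alpha|\le\pi$, inequality \eqref{eq:full} gives
\[
|P(z)|\le2\exp\bigl(Ar\cos\alpha+Cj^2/n^2\bigr)\le2e^{\Phi(r)-j/10}.
\]
Cauchy's integral formula and dominated convergence therefore yield
\[
\frac{e_{d-j}}{e_d}=(1+o(1))\frac{e^{\Phi(r)}r^{-j}}{\sqrt{2\pi\sigma^2}}>0 .
\]
Stirling's formula turns this into the stated expression. Every sequence $j=j(n)\le cn^2$ has a subsequence of one of the two kinds considered, so the estimate is uniform.
\end{proof}

\subsection{Volume}
The volume of $\pperm(n,n)$ is tabulated in \cite{HS} for $n\le5$. Letting $\tau\to\infty$ in Theorem~\ref{thm:asym} gives its asymptotic form. For $B_n$, the same limit recovers the formula of \cite{CM2}.

\begin{corollary}
As $n\to\infty$, the Euclidean volume of $\pperm(n,n)$ is asymptotic to
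\[
2^{-3/2}\,(2/\pi)^n\,e^{n^2-5/3}\,n^{1/2-n-n^2}.
\]
\end{corollary}

\begin{proof}
In the limit, $\tau\xi\to n+2$ and $q\to4$. Simplify using $(1+2/n)^{n^2}\sim e^{2n-2}$.
\end{proof}

\begin{remark}
The restriction $j\le cn^2$ comes from Lemma~\ref{lem:tails}, which needs $|\xi|$ to be small. Proposition~\ref{prop:contour} holds on the whole half-plane $\re\tau\ge0$. Reaching the lower coefficients by this method would require control of the tails when $|t|$ is small compared with $n$.
\end{remark}

\end{document}
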